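\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}(\mathcal{M},\tau)}
\newcommand{\PF}{\mathcal{PF}(\mathcal{M},\tau)}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\title[A short proof of the Voiculescu theorem]{A short proof of the Voiculescu theorem for normal operators in semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for $r\ge2$, any $r$ commuting self-adjoint operators in a countably decomposable semifinite von Neumann algebra become simultaneously diagonal after a perturbation that is small both in operator norm and in $L^r$-norm. This contains the theorems of Li, Shen and Shi on commuting tuples and on normal operators. The proof uses the comparison theorem for projections, Mazur's lemma and a Cayley transform. It needs no absorption theorem and no reduction theory.
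\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal B(\mathcal H)$ for the bounded operators on a separable complex Hilbert space $\mathcal H$. By theorems of Weyl \cite{Weyl} from 1909 and von Neumann \cite{vN} from 1935, a self-adjoint element of $\mathcal B(\mathcal H)$ can be made diagonal by a compact perturbation, and even by one of small Hilbert--Schmidt norm. In 1958, Kuroda \cite{Kuroda} showed that any norm ideal other than the trace class will do. In 1971, Berg \cite{Berg} diagonalized normal operators modulo the compact operators and asked about the Hilbert--Schmidt class. The answer was found in 1979 by Voiculescu \cite{Voi}: for $r\ge2$, commuting self-adjoint $r$-tuples are diagonal up to small perturbations in the Schatten $r$-class. His proof goes through a norm ideal version of his non-commutative Weyl--von Neumann theorem. Davidson \cite{Davidson} later gave another proof in $\mathcal B(\mathcal H)$.

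For one self-adjoint operator in a semifinite factor, results of this kind are due to Zsid\'o \cite{Zsido}, Akemann and Pedersen \cite{AP}, and Kaftal \cite{Kaftal}. Li, Shen and Shi extended Voiculescu's theorem to $r$-tuples in countably decomposable, properly infinite, semifinite factors \cite[Theorem 6.1.2]{LSS}, and to normal operators in semifinite von Neumann algebras with separable predual \cite[Theorem 6.2.5]{LSS}. They first prove an absorption theorem modulo norm ideals for nuclear $C^*$-algebras, and they pass beyond factors by direct integrals and measurable selection. Ber, Sukochev, Zanin and Zhao \cite{BSZZ1} then reached all countably decomposable semifinite algebras. They construct a model representation of the $C^*$-algebra of the tuple, prove an approximate equivalence theorem modulo symmetric spaces, and combine these with \cite[Lemma 4.3.3]{LSS}.

Our purpose is to prove the following two statements directly. They contain the two theorems of \cite{LSS} just quoted. In this generality they were first obtained in \cite{BSZZ1}, so our contribution is the proof. In both, $\M$ is a countably decomposable von Neumann algebra and $\tau$ is a faithful normal semifinite tracial weight on $\M$.

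\medskip
\textsc{Theorem} \ref{main}. \emph{If $r\ge2$, if $a_1,\dots,a_r\in\M$ are commuting self-adjoint operators and if $\epsilon>0$, then there are commuting self-adjoint diagonal operators $d_1,\dots,d_r\in\M$ with}
\[
\max_{1\le i\le r}\{\|a_i-d_i\|,\ \|a_i-d_i\|_r\}\le\epsilon .
\]

\textsc{Theorem} \ref{normal}. \emph{If $a\in\M$ is normal and $\epsilon>0$, then some diagonal $d\in\M$ satisfies $\max\{\|a-d\|,\|a-d\|_2\}\le\epsilon$.}
\medskip

We follow the plan of von Neumann's proof: split off a finite rank block containing a prescribed projection, and repeat on the complement. For one operator the block is split off by deleting two off-diagonal corners, but for a tuple this destroys commutativity. We use unitary conjugations instead, which preserve it. One rotation, of small cost, carries the prescribed projection under a finite rank projection that commutes with a very fine step function of the tuple. Further rotations of the same form, with geometrically decreasing costs, make the step function finer and finer. The conjugated tuples converge, and their limit has the required block (Proposition \ref{block}). No second representation has to be constructed or absorbed, and factors play no special role.

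Several ingredients are borrowed. The projections $\langle q\rangle_k$ of Section 2 go back to von Neumann and appear in the present setting in \cite[Section 4]{BSZZ2}. Lemma \ref{qc} is \cite[Lemma 4.3.3]{LSS}. We reprove it by the convexity argument for quasicentral approximate units of Arveson \cite{Arveson} and Voiculescu \cite{Voi2}. The rotation in Lemma \ref{rotate} is a form of Berg's gradual exchange technique \cite{Berg2}. Finite rank reducing projections are set aside, in a similar way to ours, in \cite[Lemma 6.1.1]{LSS}.

Section 2 fixes notation. Section 3 proves three lemmas and uses them to split off one block. Section 4 derives the two theorems, and shows that the same argument gives the Kuroda theorem of \cite{LSS}.

\section{Preliminaries and Notation}

From now on $\M$ and $\tau$ are as in the introduction, $I$ is the identity of $\M$, and $R(x)$ is the range projection of $x\in\M$. Put
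\[
\F=\{x\in\M:\tau(R(x))<\infty\},
\]
and let $\PF$ be the set of projections in $\F$. The projections $R(x)$ and $R(x^*)$ are equivalent, so $\tau(R(xq))\le\tau(q)$ for every projection $q$. The set $\PF$ is closed under finite joins, and $I$ is the sum of an orthogonal sequence from $\PF$. Every nonzero corner $s\M s$, with the restriction of $\tau$, again satisfies our standing assumptions.

An operator is \emph{diagonal} if it has the form $\sum_n\lambda_np_n$, with scalars $\lambda_n$ and countably many orthogonal projections $p_n\in\M$.

\subsection{The norm $\Phi$}\label{norm}

Fix an integer $r\ge2$. Let $\|x\|_r=\tau(|x|^r)^{1/r}$ and
\[
\Phi(x)=\max\{\|x\|,\|x\|_r\},\qquad x\in\mathcal J:=\M\cap L^r(\M,\tau).
\]
The following properties are standard.
\begin{enumerate}
\item[(i)] $\mathcal J$ is a self-adjoint two-sided ideal of $\M$ containing $\F$.
\item[(ii)] $\Phi(y^*)=\Phi(y)$ and $\Phi(xyz)\le\|x\|\Phi(y)\|z\|$ for $y\in\mathcal J$ and $x,z\in\M$.
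\item[(iii)] $(\mathcal J,\Phi)$ is complete, and $\Phi$-convergence implies norm convergence.
\end{enumerate}
By (ii), $\Phi$ is unitarily invariant and agrees on equivalent projections. We also use that the dual of $L^r(\M,\tau)$ is $L^{r/(r-1)}(\M,\tau)$ under the trace pairing, and that $\F$ is dense in this dual; see \cite{PX}.

A \emph{tuple} always means an $r$-tuple $\ba=(a_1,\dots,a_r)$ of commuting self-adjoint elements of $\M$. Differences, products with elements of $\M$, and commutators $[x,\ba]=x\ba-\ba x$ are formed entry by entry. A norm of such an expression is the maximum of the norms of its entries. Unitary conjugates and norm limits of tuples are tuples.

\subsection{Dyadic partitions}

Let $\ba$ be a tuple and $k\ge0$. Partition $\mathbb R^r$ into half-open dyadic cubes of side $2^{-k}$, and let $\E_k$ be the set of nonzero joint spectral projections of $\ba$ for these cubes. It is a finite partition of $I$, with at most $N2^{rk}$ members, where $N=|\E_0|$. Put
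\[
a_i^{(k)}=2^{-k}\lfloor 2^ka_i\rfloor,\qquad
\M_k=\{x\in\M: xE=Ex\text{ for all }E\in\E_k\}.
\]
The von Neumann algebras $\M_k$ decrease with $k$, and each contains $a_1,\dots,a_r$ and their joint spectral projections. Each $a_i^{(k)}$ is a linear combination of $\E_k$, and $\|\ba-\ba^{(k)}\|\le2^{-k}$. For $x\in\M_k$ we have $[x,\ba]=[x,\ba-\ba^{(k)}]$, and hence
\begin{equation}\label{comm}
|\!|\!|[x,\ba]|\!|\!|\le2^{1-k}|\!|\!|x|\!|\!|
\qquad\text{when $|\!|\!|\cdot|\!|\!|$ is $\|\cdot\|$, $\|\cdot\|_r$ or $\Phi$.}
\end{equation}

For $q\in\PF$, let
\[
\langle q\rangle_k=\sum_{E\in\E_k}R(Eq).
\]
This is the smallest projection in $\M_k$ above $q$, and
\begin{equation}\label{rank}
\tau(\langle q\rangle_k)\le N2^{rk}\tau(q)<\infty .
\end{equation}

\section{Finite Rank Reducing Projections}

In this section $\ba$ is a fixed tuple, and $\E_k$, $\M_k$ refer to $\ba$. Except in the first lemma, we shall assume:
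\begin{equation}\tag{$*$}
\text{no nonzero projection in $\PF$ commutes with $\ba$.}
\end{equation}

\subsection{Some lemmas}

\begin{lemma}\label{qc}
For $q\in\PF$ and $\delta>0$, there is $e\in\F$ with $q\le e\le I$ and $\Phi([e,\ba])\le\delta$.
\end{lemma}

\begin{proof}
Put $q_k=\langle q\rangle_k$. By \eqref{comm} and \eqref{rank},
\[
\|[q_k,\ba]\|\le2^{1-k},\qquad
\|[q_k,\ba]\|_r\le2^{1-k}\tau(q_k)^{1/r}\le2(N\tau(q))^{1/r}.
\]
The first bound gives $\tau(y[q_k,a_i])\to0$ for all $y\in\F$. Together with the second, this shows that $[q_k,\ba]\to0$ weakly in the direct sum of $r$ copies of $L^r(\M,\tau)$. The weak and norm closures of a convex set coincide (Mazur's lemma). So some finite convex combination $e$ of the $q_k$ with $2^{1-k}\le\delta$ satisfies $\|[e,\ba]\|_r\le\delta$. It also satisfies $\|[e,\ba]\|\le\delta$ and $q\le e\le I$.
\end{proof}

The next lemma rests on the comparison theorem \cite[Theorem 6.2.7]{KR}: for projections $p_1,p_2$ in any von Neumann algebra, there is a central projection $z$ with $zp_1\precsim zp_2$ and $(I-z)p_2\precsim(I-z)p_1$.

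\begin{lemma}\label{room}
Assume $(*)$. Let $k\le l$ and $f\in\M_k\cap\PF$. Then there is a partial isometry $v\in\M_k$ such that $v^*v=f$, and $vv^*$ lies in $\M_l$ and is orthogonal to $f$.
\end{lemma}

\begin{proof}
Put $h=\langle f\rangle_l$. For each $E\in\E_l$, comparison in $\M_k$ gives a central projection $z_E$ of $\M_k$ such that
\[
z_Ef\precsim E(I-h)\qquad\text{and}\qquad(I-z_E)E(I-h)\precsim f
\]
in $\M_k$. The projection $(I-z_E)E$ has trace at most $\tau(f)+\tau(h)<\infty$. It commutes with $\ba$, because the $a_i$ lie in $\M_k$. By $(*)$ it is zero, that is, $E\le z_E$.

Thus $\bigvee_Ez_E=I$, and there are orthogonal central projections $y_E\le z_E$ of $\M_k$ with sum $I$. Choose partial isometries $v_E\in\M_k$ with $v_E^*v_E=y_Ef$ and $v_Ev_E^*\le E(I-h)$, and let $v=\sum_Ev_E$. Then $v^*v=f$. The projection $vv^*=\sum_Ev_Ev_E^*$ commutes with $\E_l$ and lies under $I-h\le I-f$.
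\end{proof}

\begin{lemma}\label{rotate}
Assume $(*)$. Let $k\le l$ and $f\in\M_k\cap\PF$. Suppose that $q\le e\le f$, where $e\in\M$ and $q$ is a projection in $\M$. Then there are a projection $f'\in\M_l$ equivalent to $f$ and a unitary $u\in\M$ such that
\begin{enumerate}
\item[(i)] $uqu^*\le f'$, with equality if $q=f$;
\item[(ii)] $\Phi(u^*\ba u-\ba)\le4\Phi([e,\ba])+2^{3-k}\Phi(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v$ from Lemma \ref{room}, and put
\[
f'=vv^*,\qquad x=ve-ev^*,\qquad u=(I-x)^{-1}(I+x).
\]
Since $x^*=-x$, the operator $u$ is unitary and $\|(I-x)^{-1}\|\le1$.

(i) From $q\le e\le f$ and $ff'=0$ we get $eq=q$, $v^*q=0$ and $ev=0$. Therefore $xq=vq$ and $xvq=-q$, so that
\[
(I+x)q=q+vq=(I-x)vq .
\]
This says that $uq=vq$. Hence $uqu^*=vqv^*$, and (i) follows.

(ii) As $u=2(I-x)^{-1}-I$,
\[
[u,a_i]=2(I-x)^{-1}[x,a_i](I-x)^{-1}.
\]
Moreover $[x,a_i]=y_i+y_i^*$, where $y_i=[ve,a_i]=v[e,a_i]+[v,a_i]e$. Since $v\in\M_k$, \eqref{comm} gives $\|[v,a_i]\|\le2^{1-k}$. Consequently
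\[
\Phi(u^*a_iu-a_i)=\Phi([u,a_i])\le4\Phi(y_i)\le4\Phi([e,a_i])+2^{3-k}\Phi(e).\qedhere
\]
\end{proof}

\subsection{Splitting off one block}

\begin{proposition}\label{block}
Assume $(*)$. For $q\in\PF$ and $\epsilon>0$, there are a tuple $\bb$ and a projection $p\in\PF$ such that
\[
q\le p,\qquad[p,\bb]=0,\qquad\Phi(\ba-\bb)\le\epsilon .
\]
\end{proposition}

\begin{proof}
Let $\delta=\epsilon/44$ and take $e$ from Lemma \ref{qc}. Choose $k$ with $2^{-k}\Phi(e)\le\delta$, and put $f=\langle R(e)\rangle_k$. Then choose $l\ge k$ with $2^{-l}\Phi(f)\le\delta$. Lemma \ref{rotate} gives a projection $f_l\in\M_l$ equivalent to $f$ and a unitary $w_l$ with
\[
q\le p:=w_l^*f_lw_l\in\PF,\qquad\Phi(w_l^*\ba w_l-\ba)\le12\delta .
\]

For $j=l,l+1,\dots$ in turn, apply Lemma \ref{rotate} at the levels $j\le j+1$, with $q$, $e$ and $f$ all replaced by $f_j$. We obtain a projection $f_{j+1}\in\M_{j+1}$ and a unitary $u_j$ with $u_jf_ju_j^*=f_{j+1}$. Since $\Phi(f_j)=\Phi(f)$, \eqref{comm} yields
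\[
\Phi(u_j^*\ba u_j-\ba)\le4\Phi([f_j,\ba])+2^{3-j}\Phi(f_j)\le2^{4-j}\Phi(f).
\]
Put $w_{j+1}=u_jw_j$ and $\bb_j=w_j^*\ba w_j$. Then $\Phi(\bb_{j+1}-\bb_j)\le2^{4-j}\Phi(f)$, so the $\bb_j$ converge in norm to a tuple $\bb$ with
\[
\Phi(\ba-\bb)\le12\delta+2^{5-l}\Phi(f)\le44\delta=\epsilon .
\]
Finally, $w_jpw_j^*=f_j$ for all $j\ge l$. Hence $\|[p,\bb_j]\|=\|[f_j,\ba]\|\le2^{1-j}$, and $[p,\bb]=0$.
\end{proof}

\section{Diagonalization in Semifinite von Neumann Algebras}

\subsection{Voiculescu Theorem for commuting tuples and normal operators}

\begin{theorem}\label{main}
Let $\M$ be a countably decomposable von Neumann algebra with a faithful normal semifinite tracial weight $\tau$. If $r\ge2$, if $a_1,\dots,a_r\in\M$ are commuting self-adjoint operators and if $\epsilon>0$, then there are commuting self-adjoint diagonal operators $d_1,\dots,d_r\in\M$ with
\[
\max_{1\le i\le r}\{\|a_i-d_i\|,\ \|a_i-d_i\|_r\}\le\epsilon .
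\]
\end{theorem}

\begin{proof}
Write $I=\sum_{n\ge1}q_n$ with $q_n\in\PF$. By a \emph{family of blocks} for a tuple we mean an orthogonal set of projections in $\PF$, each commuting with the tuple. Such a set is countable. Starting from $\bc_0=\ba$ and $\G_0=\emptyset$, we construct tuples $\bc_n$ and families of blocks $\G_n$ for $\bc_n$ such that
\begin{equation}\label{ind}
\G_{n-1}\subseteq\G_n,\qquad q_n\le\sum_{g\in\G_n}g,\qquad\Phi(\bc_n-\bc_{n-1})\le2^{-n-1}\epsilon .
\end{equation}

Given $\bc_{n-1}$ and $\G_{n-1}$, enlarge $\G_{n-1}$ to a maximal family of blocks $\G$ for $\bc_{n-1}$, and let $s=I-\sum_{g\in\G}g$. If $s=0$, take $\bc_n=\bc_{n-1}$ and $\G_n=\G$. Otherwise, by maximality, the tuple $s\bc_{n-1}$ satisfies $(*)$ in $s\M s$. Proposition \ref{block} gives a tuple $\bb$ in $s\M s$ and a projection $p\in\PF$ commuting with $\bb$ such that
\[
R(sq_n)\le p\le s,\qquad\Phi(s\bc_{n-1}-\bb)\le2^{-n-1}\epsilon .
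\]
Take $\bc_n=(I-s)\bc_{n-1}+\bb$ and $\G_n=\G\cup\{p\}$. This is a family of blocks for $\bc_n$, and \eqref{ind} holds because $(I-s+p)q_n=q_n$.

The $\bc_n$ converge in norm to a tuple $\bc$ with $\Phi(\ba-\bc)\le\epsilon/2$. Enumerate $\bigcup_n\G_n$ as $g_1,g_2,\dots$. These projections are orthogonal, and their sum is $I$ by \eqref{ind}. Each commutes with $\bc_n$ for all large $n$, and so with $\bc$. Choose $k_j\ge0$ with $2^{-k_j}\Phi(g_j)\le2^{-j-1}\epsilon$, and define
\[
\bd=\sum_j\bc^{(k_j)}g_j ,
\]
the sum converging strongly. The entries of $\bd$ are self-adjoint. They are all diagonal with respect to the projections $Eg_j$, where $E$ runs over the spectral projections of $\bc$ for the dyadic cubes of side $2^{-k_j}$. In particular they commute. Since
\[
\Phi(\bc-\bd)\le\sum_j\|\bc-\bc^{(k_j)}\|\,\Phi(g_j)\le\epsilon/2,
\]
we conclude that $\Phi(\ba-\bd)\le\epsilon$.
\end{proof}

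\begin{theorem}\label{normal}
Let $\M$ and $\tau$ be as in Theorem \ref{main}; for instance, $\M$ may be any semifinite von Neumann algebra with separable predual. If $a\in\M$ is normal and $\epsilon>0$, then some diagonal $d\in\M$ satisfies $\max\{\|a-d\|,\|a-d\|_2\}\le\epsilon$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $r=2$ and $\epsilon/2$ to the real and imaginary parts of $a$. The resulting $d_1,d_2$ are diagonal with respect to the same projections, so $d=d_1+id_2$ is diagonal.
\end{proof}

\subsection{Kuroda Theorem for a self-adjoint operator}

Only Lemma \ref{qc} used the formula for $\Phi$ or the assumption $r\ge2$. Everything else holds for all $r\ge1$ and for any normed ideal $(\mathcal J,\Phi)$ with properties (i)--(iii) of Subsection \ref{norm}. The norm ideals of \cite{LSS} have these properties, so the next result contains \cite[Theorem 3.2.2]{LSS}; see also \cite{BSZZ2}.

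\begin{theorem}
Let $(\mathcal J,\Phi)$ have properties {\rm(i)--(iii)} of Subsection \ref{norm}, and suppose that $\Phi(p)/\tau(p)\to0$ as $\tau(p)\to\infty$ with $p\in\PF$. If $a\in\M$ is self-adjoint and $\epsilon>0$, then there is a diagonal $d\in\M$ such that $a-d$ lies in the $\Phi$-closure of $\F$ and $\Phi(a-d)\le\epsilon$.
\end{theorem}

\begin{proof}
We may replace $\mathcal J$ by the $\Phi$-closure of $\F$. The hypotheses pass to corners of $\M$, so it is enough to verify Lemma \ref{qc} for $r=1$. The projections $q_k=\langle q\rangle_k$ increase, and $\Phi([q_k,a])\le2^{1-k}\Phi(q_k)$. If $\tau(q_k)$ is bounded, then $\bigvee_jq_j\in\PF$ and $\Phi(q_k)\le\Phi(\bigvee_jq_j)$. If $\tau(q_k)\to\infty$, then \eqref{rank} gives, for large $k$,
\[
2^{-k}\Phi(q_k)\le N\tau(q)\,\frac{\Phi(q_k)}{\tau(q_k)}\longrightarrow0 .
\]
In both cases we can take $e=q_k$ with $k$ large.
\end{proof}

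\end{document}
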